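\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Rad}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tw}{Tw}

\title[Automorphisms of a free uniquely divisible group]{Systems solvable by radicals and the \\ automorphisms of a free uniquely divisible group}
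\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We find generators for the automorphism group of the free uniquely divisible group (free $\Q$-group) of any finite rank, with or without fixed coefficients. Equivalently, we classify the systems $w_i(\bX,\bA)=B_i$ of $n$ equations in $n$ unknowns that are solvable by radicals, where the $w_i$ are arbitrary radical expressions. The direct analogue of Nielsen's theorem is false. The equation $(AXA^2X^{-1})^{1/2}X=B$ has the solution
\[ X=A^{-1}(ABA^{-2}B^{-1})^{1/2}B, \]
yet its left side is not a composition of Nielsen transformations and rational powers, even with extra variables.

We prove that three further families of substitutions suffice. They come from the projective plane with two holes and the Klein bottle with one hole. The proof also determines when two torsion-free hyperbolic groups have isomorphic $\Q$-completions.
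\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{uniquely divisible}, or a \emph{$\Q$-group}, when each power map $g\mapsto g^m$ with $m\geq1$ is a bijection. Rational powers then make sense, and so does any \emph{radical expression} formed from a set of letters by products and rational powers. Modulo the identities valid in all $\Q$-groups, the radical expressions in a set $S$ form the \emph{free uniquely divisible group} $\F(S)$. A familiar radical expression is the geometric mean
\[ g\gm h:=(hg^{-1})^{1/2}g, \]
the unique solution $Y$ of the Riccati equation $Yg^{-1}Y=h$.

Hillar, Levine and Rhea \cite{HLR} asked which equations $w(X,A)=B$ can be solved by radicals. They considered positive words $w$, and proposed that only the obvious ones can. We take up the question for arbitrary radical expressions, with any number of unknowns $\bX=(X_1,\ldots,X_n)$ and coefficients $\bA=(A_1,\ldots,A_k)$. Given $w_1,\ldots,w_n\in\F(\bA,\bX)$, we call the system
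\begin{equation}\label{eq:system}
w_i(\bX,\bA)=B_i,\qquad i=1,\ldots,n,
\end{equation}
\emph{solvable by radicals} if it has a solution in $\F(\bA,\bB)$. This is the same as having a solution in every $\Q$-group, for all values of $\bA$ and $\bB$. As we shall see, it happens exactly when $X_i\mapsto w_i$ defines an element of the group $\Aut_{\bA}\F(\bA,\bX)$ of automorphisms fixing the coefficients.

Nielsen \cite{Nie} showed that the automorphisms of an ordinary free group are generated by changing one letter at a time. One might expect the same here, once rational powers are allowed. But consider the equation
\begin{equation}\label{eq:example}
X\gm(AXA^2)=B.
\end{equation}
It has the solution $X=A^{-1}\big(B\gm(ABA^{-2})\big)$, and we shall prove that its left side cannot be obtained in the expected way. The correct list of substitutions is longer.

\begin{definition}\label{def:moves}
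Consider a tuple of elements of a $\Q$-group, together with a set of coefficients. Let $x$ be one entry, let $a,b$ be radical expressions in the coefficients and the other entries, and let $r\neq0$ be rational. The following changes of the entry $x$ are \emph{moves}:
\begin{itemize}
\item[(E)] the \emph{elementary move} $x\mapsto ax^rb$;
\item[(M)] the \emph{mean move} $x\mapsto x\gm(axb)$;
\item[(T)] the \emph{Klein twist} $x\mapsto x\,\big(x^{-1}\gm(ax)\big)^r$.
\end{itemize}
There is one more move. Let $V$ be a set of entries, let $b$ be a radical expression in $V$, and let $a$ be a radical expression in the coefficients and the entries outside $V$. Then we allow
\begin{itemize}
\item[(C)] the \emph{conjugation} $x\mapsto(ab)^{1/2}\,x\,(ab)^{-1/2}$ of all $x\in V$.
\end{itemize}
\end{definition}

A move applied to $\bX$, with coefficients $\bA$, defines an automorphism of $\F(\bA,\bX)$ (Lemma~\ref{lem:inverse}). Our main theorem says that nothing else is needed.

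\begin{theorem}\label{thm:main}
For all $k\geq0$ and $n\geq1$, the group $\Aut_{\bA}\F(\bA,\bX)$ is generated by the moves \textup{(E), (M), (T)} and \textup{(C)}. In particular, taking $k=0$, these moves generate the automorphism group of every free $\Q$-group of finite rank.
\end{theorem}

The proof is in Section~\ref{sec:proof}. We show that any two bases of $\F(\bA,\bX)$ lead to a common group after finitely many roots are adjoined to each. We then compare the different ways of removing a root from that group.

\begin{corollary}\label{cor:systems}
The system \eqref{eq:system} is solvable by radicals if and only if the tuple $(w_1,\ldots,w_n)$ is obtained from $\bX$ by a finite sequence of moves. Its solution is then unique in every $\Q$-group. A single equation $w(X,\bA)=B$ is solvable by radicals if and only if $w$ is a composition of maps
\[ X\mapsto aX^rb,\qquad X\mapsto X\gm(aXb),\qquad X\mapsto X\big(X^{-1}\gm(aX)\big)^r, \]
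with $a,b\in\F(\bA)$ and $0\neq r\in\Q$.
\end{corollary}

The solution itself is found by undoing the moves in turn.

\begin{lemma}\label{lem:inverse}
Each move is undone by a finite sequence of moves.
\end{lemma}

\begin{proof}
This is clear for (E). In any group,
\begin{equation}\label{eq:dyck}
z^2=ab\quad\Longleftrightarrow\quad(az^{-1})^2=a\,zb^{-1}z^{-1}.
\end{equation}
After a move (C) with $z=(ab)^{1/2}$, the element $zb^{-1}z^{-1}$ is a radical expression in the new entries of $V$. A second move (C), with parameters $a$ and $zb^{-1}z^{-1}$, conjugates them by $az^{-1}$. This leaves the entries $axa^{-1}$, and elementary moves remove $a$.

Using \eqref{eq:dyck} with $xbx^{-1}$ in place of $b$, we see that $y=x\gm(axb)$ implies $y\gm(ayb^{-1})=ax$. This treats (M). Finally, $u=x^{-1}\gm(ax)$ is the unique solution of $uxux^{-1}=a$. The element $y=xu^r$ also satisfies $uyuy^{-1}=a$, so (T) does not change $u$. It is undone by replacing $r$ with $-r$.
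\end{proof}

\begin{example}
The closed nonorientable surface of genus three is a Klein bottle with a crosscap. By Dyck's theorem it is also a torus with a crosscap. Its fundamental group therefore has two presentations,
\[ \gen{A,X,z\mid z^2=AXAX^{-1}}\quad\text{and}\quad\gen{A,B,y\mid y^2=ABA^{-1}B^{-1}}, \]
related by $B=zX$ and $y=Az^{-1}$. In a $\Q$-group the generators $z$ and $y$ are determined by the others, so $X$ and $B=X\gm(AXA)$ determine each other. This is the mean move with $a=b=A$. \qed
\end{example}

Call an automorphism \emph{tame} if it is a product of elementary moves and of moves (C) with $a=1$. The latter conjugate $V$ by a radical expression in $V$, and for $k=0$ they include the inner automorphisms. The tame subgroup is very far from being the whole group.

\begin{theorem}\label{thm:wild}
Let $n\geq1$ and $k+n\geq2$. There is a surjective homomorphism
\[ \nu:\Aut_{\bA}\F(\bA,\bX)\longrightarrow\bigoplus_{\ell\text{ prime}}\Z \]
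that vanishes on all moves \textup{(E), (T)} and \textup{(C)}. If $a$ is a letter other than $X_1$, then $\nu$ sends the mean move $X_1\mapsto X_1\gm(aX_1a^{\pm\ell})$ to $\mp$ the basis vector indexed by $\ell$.
\end{theorem}

Thus the automorphism in \eqref{eq:example} is not tame, and does not become tame when more letters are added. Moreover, the automorphism group is not even normally generated by the tame automorphisms together with finitely many others. We do not determine whether (T) or (C) could be dropped from Theorem~\ref{thm:main}. Square roots alone are responsible for the failure of tameness: if only roots of odd order are allowed, then every automorphism is tame (Corollary~\ref{cor:omega}).

Our method is not confined to free groups. Every torsion-free hyperbolic group $G$ embeds in a universal $\Q$-group $G^{\Q}$, its \emph{completion}. Adjoining a root to $G$, in the sense of Definition~\ref{def:root}, does not change the completion. There are no other coincidences.

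\begin{theorem}\label{thm:completions}
Two torsion-free hyperbolic groups have isomorphic completions if and only if, up to isomorphism, both are obtained from the same torsion-free hyperbolic group by successively adjoining finitely many roots.
\end{theorem}

Section~\ref{sec:background} discusses earlier work and the sources of our techniques. Section~\ref{sec:towers} studies the hyperbolic subgroups of which a given $\Q$-group is the completion. Section~\ref{sec:exchange} compares two ways of removing a root, and ends with the proof of Theorem~\ref{thm:completions}. Theorem~\ref{thm:main} and Corollary~\ref{cor:systems} are proved in Section~\ref{sec:proof}. The proof of Theorem~\ref{thm:wild}, in Section~\ref{sec:wild}, can be read directly after Section~\ref{sec:towers}.

\section{Background and Motivation}\label{sec:background}

Baumslag \cite{Bau} constructed the free $\Q$-group as an increasing union of amalgamated products. Polin \cite{Pol} proved subgroup theorems for free products of $\Q$-groups, and Myasnikov and Remeslennikov \cite{MR} extended Baumslag's construction to a class that contains the torsion-free hyperbolic groups. Kharlampovich and Myasnikov showed that the completion of such a group is a union of hyperbolic groups \cite{KM1}. They also gave an algorithm that decides whether a given finite system of equations has a solution in a free $\Q$-group \cite{KM2}. That algorithm tests one system at a time, and does not describe the solvable ones.

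Hillar, Levine and Rhea \cite{HLR} used metabelian $\Q$-groups to exhibit infinite families of word equations that are not solvable by radicals. More recently, Jaikin-Zapirain \cite{JZ} settled a problem of Baumslag by proving that free $\Q$-groups are residually torsion-free nilpotent. We use his theorem only to deduce Corollary~\ref{cor:systems} from Theorem~\ref{thm:main}. We know of no earlier description of the automorphisms of a nonabelian free $\Q$-group, even in rank two.

The effect of adjoining roots on JSJ decompositions was studied by Louder \cite{Lou} for limit groups. The work closest to ours in technique is that of Coulon and Sela \cite[\S9.2]{CS}, who use towers of root extensions to study the periodic quotients of hyperbolic groups. They prove that every nonelementary torsion-free hyperbolic group is the top of a tower whose bottom has no essential root splitting. Theorem~\ref{thm:completions} is close in spirit to their results, with completions in place of periodic quotients.

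Our plan is borrowed from birational geometry. A birational map of smooth projective surfaces factors into blow-ups followed by blow-downs, and this is the starting point for finding generators of the plane Cremona group. Here adjoining a root plays the part of a blow-up. The homomorphism $\nu$ counts roots adjoined minus roots removed, just as the invariants of Lin and Shinder \cite{LS} count exceptional divisors. Besides Bass--Serre theory, the main outside tools are the JSJ decomposition of a hyperbolic group \cite{Sel,Bow,GL} and Fouxe-Rabinovitch's generators for the automorphisms of a free product \cite{FR,Gil}. Both are stated where they are used.

\section{Root towers and completions}\label{sec:towers}

From now on, \emph{hyperbolic} means torsion-free and word hyperbolic; cyclic groups are included. In such a group the centralizer of a nontrivial element is infinite cyclic and malnormal, so roots are unique when they exist. A nontrivial element is \emph{indivisible} if it generates its centralizer.

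\begin{definition}\label{def:root}
Let $P$ be hyperbolic. We write $P\prec G$, and say that $G$ is obtained from $P$ by \emph{adjoining the root} $t$ of \emph{degree} $m$, if
\[ G=P*_{u=t^m}\gen{t} \]
with $m$ prime and $u$ indivisible in $P$. A \emph{tower} of length $l$ is a chain $G_0\prec G_1\prec\cdots\prec G_l$.
\end{definition}

The group $G$ is again hyperbolic \cite{BF,KM1}. In the other direction, the vertex groups of a splitting of a hyperbolic group over trivial or cyclic subgroups are hyperbolic \cite[\S1]{Bow}.

In the Bass--Serre tree $T$ of $P\prec G$, we write $v$ and $o$ for the adjacent vertices with stabilizers $P$ and $\gen t$. Since $\gen u$ is malnormal in $P$, a nontrivial element cannot fix two edges at $v$. Hence it fixes at most one translate of $o$. It follows that $\gen t$ is a maximal cyclic subgroup of $G$.

We recall the construction of the completion \cite{Bau,KM1}. Given a hyperbolic group $G$, choose a chain $G=G_0\prec G_1\prec\cdots$ in which every element eventually acquires roots of all orders. The union $G^{\Q}$ is a $\Q$-group, in which the centralizer of $g\neq1$ is $g^{\Q}$. A homomorphism from $G$ to a $\Q$-group extends uniquely along each step. So $G^{\Q}$ does not depend on the chain, which may start with any given tower. The completion of the free group $F(S)$ is $\F(S)$.

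A subgroup $H$ of a group is \emph{radical} if $y^j\in H$ with $j\geq1$ implies $y\in H$. In a $\Q$-group, $\Rad(S)$ denotes the smallest radical subgroup containing $S$; it consists of the radical expressions in $S$. If $H$ is a free factor of $G$, then the retraction onto $H$ identifies $H^{\Q}$ with $\Rad(H)\leq G^{\Q}$.

\begin{definition}
A \emph{model} of a $\Q$-group $\Gamma$ is a hyperbolic subgroup $G$ for which the induced map $G^{\Q}\to\Gamma$ is an isomorphism.
\end{definition}

If $P\prec G$ are subgroups of $\Gamma$ and one of them is a model, then so is the other. Since models are finitely generated, any two of them lie in a third, which can be taken to be the top of a tower over the first.

\begin{lemma}\label{lem:step}
Let $P$ be a model of $\Gamma$.
\begin{enumerate}
\item[(a)] If $s\in\Gamma\setminus P$ and $s^m\in P$ with $m$ prime, then $P\prec\gen{P,s}$, with a root in $s^{\Q}$.
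\item[(b)] If $P\prec G$ with root $t$, and $s\in G\setminus P$ has a positive power in $P$, then $s$ is conjugate to a power of $t$ and $G=\gen{P,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s^m=u^j$ with $u$ indivisible in $P$. Then $m\nmid j$, so $\gen{P,s}=\gen{P,u^{1/m}}$. Start the chain defining $P^{\Q}$ by adjoining $u^{1/m}$.

(b) The given power of $s$ fixes $v$ and $sv\neq v$, so it fixes an edge at $v$. Thus $s=gt^jg^{-1}$ with $g\in P$, and $m\nmid j$ because $s\notin P$.
\end{proof}

The \emph{label} of a step $P\prec G$ between models is the conjugacy class in $\Gamma$ of the subgroup $t^{\Q}$. By (b), it depends only on $P$ and $G$.

\begin{lemma}\label{lem:radical}
If $P\prec G$ and $H$ is a radical subgroup of $P$, then $G$ has a radical subgroup $H'$ with $H'\cap P=H$.
\end{lemma}

\begin{proof}
Call $g\in P$ \emph{good} if $gug^{-1}\in H$. If $g$ is not good, then $H\cap g\gen ug^{-1}=1$. Choose representatives $p_i$ of the double cosets $Hg\gen u$ of good elements. Let $H'$ be the amalgam of $H$ with the groups $\gen{p_itp_i^{-1}}$ along the subgroups $\gen{p_iup_i^{-1}}$. The natural map from the Bass--Serre tree of $H'$ to $T$ is injective on the edges at each vertex, so it is an isomorphism onto a subtree $T'$. Hence $H'$ embeds in $G$, and $H'\cap P=H$. The neighbors of $v$ in $T'$ are the vertices $go$ with $g$ good, and their full stabilizers lie in $H'$.

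Suppose that $1\neq y\in G$ and $y^j\in H'$. If $y$ is elliptic, then $y^j$ fixes a vertex of $T'$. If it fixes a translate of $o$ in $T'$, then $y$ fixes that vertex too, so $y\in H'$. Otherwise, after conjugating in $H'$, we have $y^j\in H$, and $y^j$ fixes no edge of $T$ at $v$. Then $v$ is its only fixed vertex. So $y\in P$, and hence $y\in H$.

If $y$ is not elliptic, then its axis lies in $T'$, and we may assume that the axis contains $v$. We claim that if a word $g_0t^{i_1}g_1\cdots t^{i_l}g_l$, with all $g_i\in P$, spells a path from $v$ that stays in $T'$, then it represents an element of $H'g_0g_1\cdots g_l$. Indeed, for $l\geq1$ the element $g_0$ is good, so $g_0t^{i_1}g_0^{-1}\in H'$. Removing this factor leaves the shorter word $(g_0g_1)t^{i_2}\cdots g_l$, which again spells a path in $T'$.

Apply the claim to a reduced word for $y$ and to its $j$-th power. With $\bar y=g_0\cdots g_l$, we get $y\in H'\bar y$ and $y^j\in H'\bar y^j$. Thus $\bar y^j\in H'\cap P=H$. So $\bar y\in H$ and $y\in H'$.
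\end{proof}

\begin{lemma}\label{lem:reorder}
Let $H_0\prec\cdots\prec H_l$ be a tower of models, and let $H_0\prec H'\leq H_l$. Then there is a tower from $H_0$ to $H_l$ that begins with $H_0\prec H'$ and has the same labels, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $s$ be the root of $H_0\prec H'$, and let $t_i$ be the root of $H_{i-1}\prec H_i$. Let $j$ be least with $s\in H_j$. For $i<j$ put $H_i'=\gen{H_i,s}$, so that $H_i\prec H_i'$. If $0<i<j$, then $t_i\notin H'_{i-1}$, since otherwise Lemma~\ref{lem:step}(b) would give $H_i=H'_{i-1}\ni s$. Hence $H'_{i-1}\prec H'_i$, with the label of $t_i$. By Lemma~\ref{lem:step}(b) again, $H'_{j-1}=H_j$, and $s$ and $t_j$ give the same label. The required tower is
\[ H_0\prec H'_0\prec\cdots\prec H'_{j-1}=H_j\prec\cdots\prec H_l. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:tower}
If $H\leq G$ are models of $\Gamma$, then there is a tower from $H$ to $G$. All such towers have the same labels, counted with multiplicity.
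\end{proposition}

\begin{proof}
Suppose first that $H$ is radical in $G$. Applying Lemma~\ref{lem:radical} along a chain from $G$ with union $\Gamma$, we obtain a radical subgroup of $\Gamma$ that meets $G$ in $H$. Since $\Rad(H)=\Gamma$, this forces $H=G$.

In general, choose a tower over $H$ whose top contains $G$, and induct on its length. If $H\neq G$, then $H$ is not radical in $G$, so Lemma~\ref{lem:step}(a) gives $H\prec H'\leq G$. By Lemma~\ref{lem:reorder}, there is a shorter tower over $H'$ with the same top. This proves the first assertion. The second follows by induction, using Lemma~\ref{lem:reorder} to make two towers begin with the same step.
\end{proof}

\section{Two ways of removing a root}\label{sec:exchange}

In this section we compare two subgroups $P\prec G$ and $Q\prec G$. We first reduce to one-ended groups.

A group \emph{splits freely} relative to some subgroups if it acts on a tree with trivial edge stabilizers and no global fixed point, so that each of these subgroups fixes a vertex. A nontrivial hyperbolic group is one-ended exactly when it does not split freely. Every hyperbolic group has a \emph{Grushko decomposition} as a free product of infinite cyclic and one-ended groups. The number of cyclic factors and the conjugacy classes of the other factors are unique.

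The next lemma goes back to Shenitzer and Swarup; see \cite{Wil}. We include a proof of the form that we need.

\begin{lemma}\label{lem:oneended}
Let $G$ be an amalgam $G_1*_{\gen c}G_2$ with $G_1\neq\gen c\neq G_2$, or an HNN extension $\gen{G_1,x\mid xcx^{-1}=c'}$, where $c$ has infinite order. If no vertex group splits freely relative to its incident edge groups, then $G$ does not split freely.
\end{lemma}

\begin{proof}
Let $S$ be the tree of the given splitting, and let $G$ act on a tree $U$ with trivial edge stabilizers. Suppose that $c$ fixes a vertex of $U$. Then so does each vertex stabilizer of $S$. Adjacent ones share a nontrivial element, so they fix the same vertex. Hence $G$ fixes it.

Otherwise the stabilizer of each edge $e$ of $S$ has an axis $L_e\subseteq U$. Fix an edge $\epsilon$ on one of these axes. Since $L_e/G_e$ is finite and $\epsilon$ has trivial stabilizer, only finitely many $L_e$ contain $\epsilon$. So some vertex $p$ of $S$ meets exactly one edge $e$ with $\epsilon\subseteq L_e$. Collapse all edges of $U$ outside the orbit $G_p\epsilon$. In the resulting $G_p$-tree a generator of $G_e$ has translation length one, so $G_p=B*G_e$ for a vertex stabilizer $B$. In the HNN case the other incident edge group is conjugate into $B$. In both cases $B\neq1$, contrary to the hypothesis.
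\end{proof}

\begin{corollary}\label{cor:factor}
If $P\prec G$, then we can write $P=P_1*R$ and $G=G_1*R$, where $P_1\prec G_1$ and $G_1$ is cyclic or one-ended. If there is a tower of length $l$ from $B$ to $G$, then the Grushko factors of $G$ are the tops of towers of total length $l$, whose bottoms have free product isomorphic to $B$.
\end{corollary}

\begin{proof}
Let $P_1$ be a minimal free factor of $P$ containing $u$, and let $G_1=\gen{P_1,t}$. Either $P_1=\gen u$ and $G_1$ is cyclic, or Lemma~\ref{lem:oneended} applies. For the second assertion, induct on $l$, with $P\prec G$ the last step. The towers for the Grushko factors of $P_1$ combine into a tower for $P_1$, which we extend to $G_1$.
\end{proof}

Suppose that a hyperbolic group $G$ is written as $G_1*_{\gen c}G_2$, possibly with $G_i=\gen c$, or as $\gen{G_1,x\mid xcx^{-1}=c'}$, where $c\neq1$. Let $\zeta\in G^{\Q}$ commute with $c$. The \emph{twist} by $\zeta$ is the endomorphism of $G^{\Q}$ that fixes $G_1$ and either conjugates $G_2$ by $\zeta$ or sends $x$ to $x\zeta$. It fixes $c$, hence $\zeta$, so the twist by $\zeta^{-1}$ is its inverse. Let $\Tw(G)\leq\Aut(G^{\Q})$ be the group generated by the inner automorphisms and all twists of $G$. A twist \emph{about an edge} of a graph of groups is a twist for the splitting obtained by collapsing the other edges.

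\begin{lemma}\label{lem:multitwist}
Let a hyperbolic group $G$ be the fundamental group of a finite graph of groups with infinite cyclic edge groups. If $\phi\in\Aut(G^{\Q})$ restricts to a conjugation on each vertex group, then $\phi$ is a product of an inner automorphism and twists about the edges.
\end{lemma}

\begin{proof}
The hypothesis lets us attach elements $z_p\in G^{\Q}$ to the vertices $p$ of the Bass--Serre tree so that $z_{gp}=\phi(g)z_pg^{-1}$ for all $g\in G$. For an edge $e$ from $p$ to $q$, the element $\zeta_e=z_p^{-1}z_q$ centralizes $G_e$, and $\zeta_{ge}=g\zeta_eg^{-1}$. If $\phi'$ has data $z'_p$ and $\zeta'_e$, then $\phi\phi'$ has data $\phi(z'_p)z_p$ and $\zeta'_e\zeta_e$, because $\phi$ acts on the centralizer of $G_e$ as conjugation by $z_p$. A twist realizes any prescribed $\zeta_e$ on one orbit of edges, with trivial values on the others. So after composing with twists we have $\zeta_e=1$ for all $e$. Then $z_p$ is constant and the automorphism is inner.
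\end{proof}

We use the JSJ decomposition of Sela and Bowditch in the following form \cite{Sel,Bow}; see \cite[\S5 and \S9]{GL}.

\begin{theorem}[JSJ decomposition]\label{thm:jsj}
A one-ended hyperbolic group $G$ is the fundamental group of a finite graph of groups $\Lambda$ with infinite cyclic edge groups and the following properties.
\begin{enumerate}
\item[(i)] Each edge joins a \emph{black} vertex to a \emph{white} vertex. The black vertex groups are not cyclic. The white vertex groups are pairwise nonconjugate maximal cyclic subgroups of $G$.
\item[(ii)] Certain black vertex groups are fundamental groups of compact hyperbolic surfaces with geodesic boundary, possibly closed or nonorientable. The edges at such a vertex correspond bijectively to the boundary components, and carry their fundamental groups.
\item[(iii)] Whenever $G$ acts on a tree with infinite cyclic edge stabilizers, there is a family $\cS$ of disjoint curves such that every vertex group of $\Lambda(\cS)$ fixes a vertex.
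\end{enumerate}
\end{theorem}

Here a \emph{curve} is a simple closed geodesic in the interior of one of the surfaces, and $\Lambda(\cS)$ is obtained by cutting along $\cS$. The pieces become black vertices and the curves become white vertices. A two-sided curve has two incident edges, each of index one. A one-sided curve has a single incident edge, of index two. Property (i) still holds for $\Lambda(\cS)$.

By a \emph{circle} we mean a white vertex of $\Lambda$ or a curve. Distinct circles carry nonconjugate maximal cyclic subgroups. Two circles are white vertices of a common $\Lambda(\cS)$ unless they are curves that cross.

A circle $\gamma$ with group $\gen t$ is \emph{$m$-divisible}, for a prime $m$, if all edge groups at $\gamma$ lie in $\gen{t^m}$. For a curve this means that it is one-sided and $m=2$. Replacing the vertex group $\gen t$ by $\gen{t^m}$ then gives a graph of groups for a subgroup
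\[ G(\gamma,m)\prec G. \]
Up to conjugacy, this subgroup does not depend on which other curves are cut.

\begin{lemma}\label{lem:circle}
Let $G$ be one-ended, and let $P\prec G$ with root $t$ of degree $m$. Then $\gen t$ is conjugate to the group of an $m$-divisible circle $\gamma$, and $P=\delta(G(\gamma,m))$. Here $\delta\in\Aut(G)$ is a product of an inner automorphism and twists about the edges at $\gamma$. If $\gamma$ is a curve, then $\delta$ is inner.
\end{lemma}

\begin{proof}
Let $T$ be the tree of $P\prec G$. Choose $\cS$ as in (iii), and let $\tilde T$ be the tree of $\Lambda(\cS)$. The edge stabilizers of $T$ are cyclic but not maximal cyclic. So each vertex stabilizer of $\tilde T$ fixes exactly one vertex of $T$, and this defines an equivariant map $f$ on vertices. Black vertices go to translates of $v$.

If the group of a white vertex is not conjugate to $\gen t$, then none of its nontrivial elements fixes an edge of $T$. Such a vertex has the same image as all its neighbors. But $f$ is not constant, since $G$ fixes no vertex of $T$. So some white vertex $\tilde\gamma$ has stabilizer $\gen t$. It lies over a circle $\gamma$, and $f(\tilde\gamma)=o$. The stabilizer of an edge at $\tilde\gamma$ fixes $o$ and a translate of $v$. That translate must be a neighbor $t^jv$ of $o$, and the stabilizer lies in $\gen{t^m}$. Hence $\gamma$ is $m$-divisible.

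Take $\tilde\gamma$ as base vertex. The identification $G=\pi_1(\Lambda(\cS),\gamma)$ singles out one lift at $\tilde\gamma$ of each edge $e$ at $\gamma$. Changing the identification by a twist about $e$, by a power of $t$, moves this lift to any other. We make these changes so that $f$ sends the black end of every chosen lift to $v$.

Now $P_0=G(\gamma,m)$ is generated by $t^m$ and by the loops $g$ that begin and end with an edge at $\gamma$ and do not visit $\gamma$ in between. The lift of such a loop begins with a chosen edge and ends with the $g$-translate of a chosen edge. The map $f$ is constant on its interior vertices, so $gv=v$. Thus $P_0\leq P$. A reduced word for the amalgam $P_0\prec G$ is also reduced for $P\prec G$, so an element outside $P_0$ lies outside $P$. Hence $P_0=P$.

If $\gamma$ is a curve, then it has only one incident edge, and a twist about that edge is inner.
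\end{proof}

The new moves come from comparing different one-sided curves. We say that a model $H'$ is obtained from a model $H$ by a \emph{crosscap exchange} in each of the following cases:
\begin{align}
H&=H_0*\gen x, & H'&=H_0*\gen{(ax^{-2})^{1/2}}, && a\in H_0;\label{eq:x1}\\
H&=H_0*\gen x, & H'&=H_0*\gen{x\gm(axb)}, && a,b\in H_0;\label{eq:x2}\\
H&=H_0*H_1, & H'&=H_0*(ab)^{1/2}H_1(ab)^{-1/2}, && a\in H_0,\ b\in H_1.\label{eq:x3}
\end{align}
In each case $H'\cong H$.

\begin{lemma}\label{lem:crosscap}
Let $G$ be one-ended, and let $\gamma,\gamma'$ be one-sided curves in the same surface $\Sigma$. Then $G(\gamma',2)$ is obtained from $G(\gamma,2)$ by finitely many crosscap exchanges and conjugations.
\end{lemma}

\begin{proof}
We begin with a standard surgery. Suppose that the curves cross $j\geq2$ times. Take an arc of $\gamma'$ between consecutive crossings. It closes up to a simple loop along either of the two arcs of $\gamma$ with the same endpoints. The two loops add up to $\gamma$ in homology mod~$2$, so one of them is one-sided. Pushing a loop off an arc that it shares with another creates at most one crossing. So the geodesic in this one-sided class crosses $\gamma$ at most once and $\gamma'$ at most $j-1$ times. By induction, we may assume that $\gamma\neq\gamma'$ and that they cross at most once.

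If they are disjoint, join them by an arc and take a regular neighborhood $N$ of the union. This is a Klein bottle with one hole, and $\partial N$ does not bound a disc because $\Sigma$ is hyperbolic. Splitting along $\partial N$ gives
\[ G=\gen{H_0,s,x\mid s^2x^2=a},\qquad 1\neq a\in H_0, \]
where $s$ and $x$ represent $\gamma$ and $\gamma'$. Then $H_0*\gen x\prec G$ with root $s$, and $H_0*\gen s\prec G$ with root $x$. These subgroups are related by \eqref{eq:x1}. By Lemma~\ref{lem:circle}, they are conjugate to $G(\gamma,2)$ and $G(\gamma',2)$.

If the curves cross once, a regular neighborhood $N$ of their union is a projective plane with two holes. Its group is free on the classes $z$ and $y$ of $\gamma$ and $\gamma'$, and its boundary components represent $yz$ and $y^{-1}z$. Neither is trivial in $\Sigma$, since $\gamma\neq\gamma'$. Put $a=yz$. Then $y=az^{-1}$, and $a^{-1}z^2$ is conjugate to $y^{-1}z$. Split $G$ along $\partial N$ and collapse all other edges. According as two vertices or one remain besides $N$, we obtain
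\[ G=\gen{H_0,H_1,z\mid z^2=ab}\quad\text{or}\quad G=\gen{H_0,x,z\mid z^2=axbx^{-1}}, \]
where $1\neq a\in H_0$, and $b\neq1$ lies in $H_1$ or $H_0$ respectively.

In the first case $H_0*H_1\prec G$ with root $z$. Rewriting the relation by \eqref{eq:dyck} shows that also $H_0*zH_1z^{-1}\prec G$, with root $y$. In the second case the same holds for $H_0*\gen x$ and $H_0*\gen{zx}$. These pairs are related by \eqref{eq:x3} and \eqref{eq:x2}, and Lemma~\ref{lem:circle} applies as before.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $P\prec G$ and $Q\prec G$. Write $P=P_1*R$ and $G=G_1*R$ as in Corollary~\ref{cor:factor}, and let $R=G_2*\cdots*G_d$ be a Grushko decomposition. Then there are $P_1'\prec G_1$ and $\alpha\in\Aut(G)$ such that:
\begin{enumerate}
\item[(a)] $P_1'$ is obtained from $P_1$ by finitely many crosscap exchanges and substitutions $H\mapsto\delta(H)$ with $\delta\in\Tw(H)$;
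\item[(b)] $\alpha$ restricts to a conjugation on each noncyclic $G_i$;
\item[(c)] the group $P'=\alpha(P_1'*R)$ either equals $Q$, or there is a subgroup $C$ with $C\prec P'$ and $C\prec Q$.
\end{enumerate}
In particular, $P'\cong P$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:factor}, $Q$ arises by removing a root from one factor in some Grushko decomposition of $G$. An automorphism $\alpha$ as in (b) carries $G_1*\cdots*G_d$ to that decomposition. After replacing $Q$ with $\alpha^{-1}(Q)$, we may assume that $Q$ is obtained by replacing one factor $G_j$ with some $Q_j\prec G_j$.

If $j\neq1$, take $P_1'=P_1$ and form $C$ by replacing both factors. If $j=1$ and $G_1=\gen t$, then $P_1=\gen{t^m}$ and $Q_1=\gen{t^{m'}}$. Either they are equal, or we take $C=\gen{t^{mm'}}*R$. In the remaining case we work inside $G_1$, so we may assume that $G$ is one-ended.

Theorem~\ref{thm:jsj} remains true if $\Lambda$ is transported by an automorphism of $G$. By Lemma~\ref{lem:circle}, we may therefore choose $\Lambda$ so that $Q=G(\gamma',m')$. The same lemma gives $P=\delta(P_0)$, where $P_0=G(\gamma,m)$ and $\delta\in\Tw(P_0)$. Since $\Tw(P)=\delta\Tw(P_0)\delta^{-1}=\Tw(P_0)$, the passage from $P$ to $P_0$ is allowed in (a).

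If $\gamma$ and $\gamma'$ are curves that cross, Lemma~\ref{lem:crosscap} leads on from $P_0$ to $Q$. Otherwise both are vertices of one $\Lambda(\cS)$, and we conjugate $P_0$ so that $P_0$ and $Q$ have a common base vertex. If $(\gamma,m)=(\gamma',m')$, then $P_0=Q$. If not, we form $C$ by shrinking both vertex groups, or by shrinking $\gen t$ to $\gen{t^{mm'}}$ when $\gamma=\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completions}]
One direction is clear. For the other, view the two groups as models of one $\Q$-group. They lie in a common model, to which each is joined by a tower (Proposition~\ref{prop:tower}). On isomorphism classes, write $P\preceq G$ if $P\cong G$ or if $P\cong P'\prec G$ for some $P'$. By Proposition~\ref{prop:exchange}, if $P\preceq G$ and $Q\preceq G$, then some $C$ satisfies $C\preceq P$ and $C\preceq Q$. Starting from their common top, complete the two towers to a rectangular grid, one square at a time. The opposite corner is the required group.
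\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To keep the coefficients fixed, we place them inside a group that cannot be split. There are closed hyperbolic $3$-manifolds whose fundamental groups map onto nonabelian free groups \cite{Lub}. After passing to a finite cover, we obtain such a group $K$ that maps onto $F(\bA)$. Choosing a section, we regard $F(\bA)$ as a retract of $K$. The group $K$ is hyperbolic and one-ended, and it has no nontrivial splitting over a cyclic subgroup.

Call a group \emph{basic} if it is isomorphic to $F$ or to $K*F$, with $F$ free of finite rank. Free factors of basic groups are basic. The \emph{height} $h(G)$ of a hyperbolic group is the least length of a tower from a basic group to $G$, or $\infty$ if there is none.

\begin{lemma}\label{lem:height}
If $Q$ is a free factor of $G$, or if $Q\prec G$, then $h(Q)\leq h(G)$. If $G$ is basic and $Q\prec G$, then $G=\gen t*R$ and $Q=\gen{t^m}*R$ for some $R$.
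\end{lemma}

\begin{proof}
The statement on free factors follows from Corollary~\ref{cor:factor}. So does the last sentence, because $K$ does not split. For the rest, induct on $h(G)$, which we may assume to be finite and positive. Choose $P\prec G$ with $h(P)=h(G)-1$, and apply Proposition~\ref{prop:exchange}. Either $Q\cong P$, or
\[ h(Q)\leq h(C)+1\leq h(P')+1=h(G). \qedhere \]
\end{proof}

A \emph{frame} of a $\Q$-group $\Gamma$ is a pair $(L,\mathbf x)$, where $L$ is a subgroup that is trivial or isomorphic to $K$, and $\mathbf x$ is a finite tuple, such that $L*F(\mathbf x)$ maps isomorphically onto a model. Two frames are \emph{equivalent} if they are related by moves on $\mathbf x$ with coefficients in $L$, and by conjugations of the whole pair. The group $\Aut(\Gamma)$ permutes the equivalence classes. The order of $\mathbf x$ is immaterial, since permutations are products of elementary moves.

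A frame of $G^{\Q}$ is \emph{adapted} to a decomposition $G=G_1*\cdots*G_d$ if it is a union of frames of the groups $\Rad(G_i)$, at most one of which has $L\neq1$. If $G$ has finite height, then Corollary~\ref{cor:factor} provides an adapted frame whose $i$-th part lies in $G_i$.

\begin{lemma}\label{lem:adapted}
The class of a frame adapted to $G=G_1*\cdots*G_d$ is unchanged by each of the following operations:
\begin{enumerate}
\item[(a)] conjugating its $i$-th part by an element $g\in\Rad(G_j)$, for any $i$ and $j$;
\item[(b)] replacing its $i$-th part with an equivalent frame of $\Rad(G_i)$;
\item[(c)] when the decomposition is a Grushko decomposition, applying an automorphism of $G$ that restricts to a conjugation on each noncyclic $G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the $i$-th part has $L=1$. For $j\neq i$ the operation is a product of elementary moves. For $j=i$ it is the move (C) with $a=1$ and $b=g^2$. If the $i$-th part has $L\neq1$, conjugate each of the other parts by $g^{-1}$, and then the whole frame by $g$.

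(b) A move on one part is a move on the whole frame, and conjugation of one part is covered by (a).

(c) By the theorem of Fouxe-Rabinovitch \cite{FR,Gil}, such an automorphism is a product of automorphisms that each change a single factor $G_i$ in one of three ways. They conjugate $G_i$ by an element of some $G_j$, possibly with $j=i$; or they invert the generator of a cyclic $G_i$; or they multiply that generator by an element of another factor. Each of these fixes the class of the given frame, by (a) or by an elementary move. Hence so does their product.
\end{proof}

Theorem~\ref{thm:main} will follow from the first part of the next proposition. The second part is needed to carry the induction.

\begin{proposition}\label{prop:induction}
Let $G$ be a hyperbolic group of finite height.
\begin{enumerate}
\item[(A)] The frames of $G^{\Q}$ contained in $G$ all lie in one equivalence class, which we denote by $[G]$.
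\item[(B)] The group $\Tw(G)$ fixes $[G]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume both statements for all groups of height less than $h$. We prove (A), and then (B), in height $h$.

\smallskip\noindent\emph{Proof of \textup{(A)} for $h=0$.}
Any two frames that generate the same basic group are equivalent, by Lemma~\ref{lem:adapted}(c). If $G$ is basic and $Q\prec G$, then Lemma~\ref{lem:height} shows that $Q$ is basic. It also shows that $G$ and $Q$ have generating frames that differ by the move $t\mapsto t^m$. Now descend along a tower from $G$ to the model generated by a given frame. Such a tower exists by Proposition~\ref{prop:tower}.

\smallskip\noindent\emph{Proof of \textup{(A)} for $h\geq1$.}
It suffices to prove the following claim: whenever $P\prec G$ and $h(P)<h$, every frame $\Phi$ contained in $G$ belongs to $[P]$. We induct on the length of a tower from the model generated by $\Phi$ to $G$. If the length is zero, then $G$ is basic and the previous case applies. Otherwise let $Q\prec G$ be the last step, and take $P_1$, $P_1'$, $\alpha$ and $P'$ as in Proposition~\ref{prop:exchange}.

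We first show that $[P']=[P]$. Each group $H$ on the way from $P_1$ to $P_1'$ is isomorphic to $P_1$, so it has height less than $h$. A substitution $H\mapsto\delta(H)$ preserves the class, by (B). For a crosscap exchange, take a frame in $H$ adapted to the displayed free product. In cases \eqref{eq:x1}, \eqref{eq:x2} and \eqref{eq:x3}, it is carried to a frame in $H'$ by moves (E), (M) and (C) respectively. The one exception is case \eqref{eq:x3} with $1\neq L\leq H_1$. There we use (C) to conjugate the part in $H_0$ by $(b^{-1}a^{-1})^{1/2}$, and then conjugate the whole frame by $(ab)^{1/2}$. Thus $[P_1']=[P_1]$, and parts (b) and (c) of Lemma~\ref{lem:adapted} give $[P']=[P]$.

If $P'=Q$, then $\Phi\in[P']$ and we are done. Otherwise $C\prec P'$ and $C\prec Q$, and $h(C)<h$ by Lemma~\ref{lem:height}. The tower from $\Phi$ to $Q$ is shorter, so the claim applies to $C\prec Q$. It gives $\Phi\in[C]=[P']=[P]$.

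\smallskip\noindent\emph{Proof of \textup{(B)} for one-ended $G$.}
If $h=0$, then $G\cong K$ and all twists are inner. Let $h\geq1$. By Theorem~\ref{thm:jsj}(iii), a given twist restricts to a conjugation on each vertex group of some $\Lambda(\cS)$. So by Lemma~\ref{lem:multitwist} it suffices to treat a twist $\tau$ about an edge $e$ at a circle $\gamma$.

By Lemma~\ref{lem:circle}, some group $P=G(\gamma',m)$ has height $h-1$. Suppose that $\gamma$ and $\gamma'$ are vertices of a common $\Lambda(\cS)$, possibly the same vertex. Then $e$ is also an edge of a graph of groups for $P$, so $\tau\in\Tw(P)$. By induction, $\tau$ fixes $[P]=[G]$.

Otherwise $\gamma$ and $\gamma'$ are curves in one nonorientable surface $\Sigma$. By Lemma~\ref{lem:crosscap}, we may replace $\gamma'$ with any one-sided curve of $\Sigma$ without changing the height of $P$. We are therefore done unless $\gamma$ is two-sided and crosses every one-sided curve. In that case $\Sigma\setminus\gamma$ is orientable. So $\gamma$ does not separate $\Sigma$, and a simple loop crossing it once is one-sided. A regular neighborhood of the two is a Klein bottle with one hole. Splitting along its boundary gives
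\[ G=\gen{H_0,u,x\mid uxux^{-1}=a},\qquad 1\neq a\in H_0, \]
where $u$ represents $\gamma$. Up to an inner automorphism, $\tau$ fixes $H_0$ and $u$ and sends $x$ to $xu^r$ for some $r\in\Q$. The relation can be written as $(ux)^2=ax^2$. Hence $H_0*\gen x\prec G$ and $u=x^{-1}\gm(ax)$. By Lemma~\ref{lem:height}, $H_0$ contains a frame of $\Rad(H_0)$. Adding $x$ gives a frame in $G$, on which $\tau$ acts as the Klein twist (T). So $\tau$ fixes $[G]$.

\smallskip\noindent\emph{Proof of \textup{(B)} in general.}
Let $\tau$ be the twist by $\zeta$ for a splitting over $\gen c$. Decompose the vertex groups freely, as far as possible, relative to their incident edge groups. For an amalgam this gives
\[ G=R_1*G'*R_2,\qquad G'=B_1*_{\gen c}B_2, \]
where $\tau$ fixes $R_1$ and conjugates $R_2$ by $\zeta$.

For an HNN extension, we may multiply $x$ on the left by an element of $G_1$ so that one of two cases holds. In the first, $G_1=B_1*R$ with $c,c'\in B_1$. Then $G=G'*R$ with $G'=\gen{B_1,x}$. In the second, $G_1=B_1*B_2*R$ with $c\in B_1$ and $c'\in B_2$. Then
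\[ G=G'*\gen x*R,\qquad G'=B_1*_{\gen c}x^{-1}B_2x. \]
In both cases $\tau$ fixes $R$ and sends $x$ to $x\zeta$.

In every case $\zeta\in\Rad(G')$, and $\tau$ restricts to a twist of $G'$. By Lemma~\ref{lem:oneended}, either $G'$ is one-ended, or its splitting is trivial and this twist is inner. Since $h(G')\leq h$, the twist fixes $[G']$. On the remaining parts of an adapted frame, $\tau$ acts trivially, or by conjugation by $\zeta$, or by the elementary move $x\mapsto x\zeta$. Lemma~\ref{lem:adapted} now shows that $\tau$ fixes $[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi\in\Aut_{\bA}\F(\bA,\bX)$, and put $\Gamma=(K*F(\bX))^{\Q}$. The radical expressions for $\phi$ and $\phi^{-1}$ define mutually inverse automorphisms of $\Gamma$ that fix $K$. Let $\mathbf y$ be the image of $\bX$ under the first. The frames $(K,\bX)$ and $(K,\mathbf y)$ both lie in the top of some tower over $K*F(\bX)$. By Proposition~\ref{prop:induction}, they are equivalent.

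Conjugations of the whole frame can be postponed until after all the moves. So $\mathbf y=g\mathbf y'g^{-1}$, where $\mathbf y'$ is obtained from $\bX$ by moves with coefficients in $K$, and $g\in\Gamma$ normalizes $K$. If $K\leq P\prec G$, then $v$ is the only vertex fixed by $K$, so the normalizer of $K$ in $G$ lies in $P$. Descending a tower, we find $g\in K*F(\bX)$, and hence $g\in K$. Conjugation of $\mathbf y'$ by $g$ is therefore a product of elementary moves.

Finally, the retraction $K\to F(\bA)$ induces a homomorphism $\Gamma\to\F(\bA,\bX)$ that fixes $\bX$ and sends $\mathbf y$ to $\phi(\bX)$. It carries moves with coefficients in $K$ to moves with coefficients $\bA$. So $\phi(\bX)$ is obtained from $\bX$ by moves, and $\phi$ is the product of the corresponding automorphisms.
\end{proof}

\begin{remark}
If the $\phi(X_i)$ are ordinary group words, then $\mathbf y$ lies in the basic group $K*F(\bX)$. Only the case $h=0$ is then needed, and it uses only elementary moves. This explains why the other moves are not visible among the word equations of \cite{HLR}.
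\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:systems}]
Let $\phi$ be the endomorphism of $\F(\bA,\bX)$ that fixes $\bA$ and sends $X_i$ to $w_i$. If $\phi$ is an automorphism, then $\phi^{-1}$ gives a formula for the unique solution in every $\Q$-group.

Conversely, after renaming $\bB$ as $\bX$, a solution by radicals defines an endomorphism $\psi$ with $\psi\phi=\mathrm{id}$. So $\psi$ is surjective. For each $j$, the largest torsion-free nilpotent quotient of $\F(\bA,\bX)$ of class at most $j$ is a nilpotent $\Q$-group of finite dimension. The surjection that $\psi$ induces on it is therefore injective. These quotients separate the elements of $\F(\bA,\bX)$ by \cite{JZ}. Hence $\psi$ and $\phi$ are automorphisms, and Theorem~\ref{thm:main} applies.

It remains to eliminate (C) when $n=1$. There $b=X^r$, and the move is elementary if $r=0$. Otherwise put $z=(ab)^{1/2}$. By \eqref{eq:dyck}, each arrow in
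\[ X\to ab\to z\to az^{-1}\to azb^{-1}z^{-1}\to zb^{-1}z^{-1}\to zXz^{-1} \]
is an elementary move.
\end{proof}

\section{Automorphisms that are not tame}\label{sec:wild}

We prove Theorem~\ref{thm:wild} by counting the roots in a tower. To tell roots apart we use the group of affine maps $\xi\mapsto\lambda\xi+\mu$ of $\R$ with $\lambda>0$, which is uniquely divisible.

Let $\Gamma=\F(\bA,\bX)$. For $g\in\Gamma$, let $\cZ(g)$ be the set of homomorphisms $\chi:\Gamma\to\R_{>0}$ such that $g$ acts trivially in every affine action of $\Gamma$ with linear part $\chi$. For a prime $\ell$, say that $g$ has \emph{type} $\ell$ if
\[ \cZ(g)\neq\emptyset\quad\text{and}\quad\bigcap_{\chi\in\cZ(g)}\chi(\Gamma)=\ell^{\Q}. \]
An element has at most one type. Let $\theta(g)\in\bigoplus_\ell\Z$ be the basis vector $e_\ell$ if $g$ has type $\ell$, and $0$ if $g$ has no type. The function $\theta$ is invariant under automorphisms of $\Gamma$ and under taking nonzero rational powers.

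\begin{lemma}\label{lem:types}
Let $x$ be one of the letters.
\begin{enumerate}
\item[(a)] $\theta(x)=0$.
\item[(b)] If $a$ is another letter, then $\theta(axa^{-\ell}x^{-1})=e_\ell$ and $\theta(axa^{\ell}x^{-1})=0$.
\item[(c)] If $a$ and $b$ are radical expressions in disjoint sets of letters, then $\theta(ab)=\theta(ab^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translation parts of the letters can be chosen freely. In particular $\cZ(x)=\emptyset$, which gives (a).

For (b), let $g=axa^jx^{-1}$ with $j=\pm\ell$. If $\chi\in\cZ(g)$, then $\chi(a)^{1+j}=1$, so $a$ acts as a translation by some $\mu$. Then $g$ translates by $(1+j\chi(x))\mu$. So $\cZ(g)$ is defined by $\chi(a)=1$ and $\chi(x)=-1/j$. This set is empty for $j=\ell$. For $j=-\ell$, the image of each of its members contains $\ell^{\Q}$, with equality when $\chi$ is trivial on the other letters.

For (c), let $\chi\in\cZ(ab)$. Let the letters of $b$ act linearly, and let the other letters have arbitrary translation parts. Then $a$ acts as $b^{-1}$, so it fixes $0$. Thus $a$ fixes $0$ in every action with linear part $\chi$. Conjugating these actions by translations shows that $\chi\in\cZ(a)$. It follows that $\cZ(ab)=\cZ(a)\cap\cZ(b)$, and the same argument applies to $ab^{-1}$.
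\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
For models $H\leq G$ of $\Gamma$, let $N(H,G)$ be the sum of $\theta(t)$ over the roots $t$ of a tower from $H$ to $G$. This is well defined by Proposition~\ref{prop:tower}, and additive along inclusions. For arbitrary models $H$ and $H'$, choose a model $G$ containing both and put
\[ D(H,H')=N(H,G)-N(H',G). \]
Enlarging $G$ does not change this difference, so it is independent of $G$. We have $D(H,H'')=D(H,H')+D(H',H'')$, and $D(\phi H,\phi H')=D(H,H')$ for every automorphism $\phi$. It follows that
\[ \nu(\phi):=D(H,\phi H) \]
does not depend on the model $H$, and that $\nu$ is a homomorphism.

For a move on the letter $x$, take $H=H_0*\gen x$, where $H_0$ contains $a$ and $b$ and is a model of the free $\Q$-group on the other letters. The moves $x\mapsto ax^{\pm1}b$ preserve $H$. For $x\mapsto x^m$ with $m$ prime, we have $\phi H\prec H$ with root $x$, so $\nu(\phi)=-\theta(x)=0$. Hence $\nu$ vanishes on (E). For fixed $a$, the moves (T) define a homomorphism from $\Q$ to the automorphism group. Since $\Q$ has no nonzero homomorphism to $\Z$, the map $\nu$ vanishes on (T).

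For a move $\phi$ of type (C), take $H=H_0*H_1$, where $H_1\ni b$ is a model of $\Rad(V)$ and $H_0\ni a$ is a model for the other letters. Put $z=(ab)^{1/2}$. If $a=1$ or $b=1$, we may assume that $z$ lies in one of the factors, and then $\phi H=H$. Otherwise $ab$ and $ab^{-1}$ are indivisible in $H$, and \eqref{eq:dyck} says that $(az^{-1})^2=\phi(ab^{-1})$. The group $\gen{H,z}$ is thus obtained from $H$ by adjoining the root $z$, and from $\phi H$ by adjoining the root $az^{-1}$. By Lemma~\ref{lem:types}(c),
\[ \nu(\phi)=\theta(ab)-\theta(ab^{-1})=0. \]

For the mean move $x\mapsto x\gm(axb)$ with $a,b\neq1$, the same argument with $z=(axbx^{-1})^{1/2}$ gives
\[ \nu(\phi)=\theta(axbx^{-1})-\theta(axb^{-1}x^{-1}). \]
When $a$ is a letter and $b=a^{\pm\ell}$, this equals $\mp e_\ell$ by Lemma~\ref{lem:types}(b). In particular $\nu$ is surjective.
\end{proof}

We end with the more general setting of Baumslag \cite{Bau}. For a set $\omega$ of primes, let $\F_\omega(\bX)$ be free in the class of groups in which $g\mapsto g^p$ is bijective for every $p\in\omega$. Its \emph{tame} automorphisms are generated by two kinds of maps. The first are the moves (E) with $r$ a unit of the ring $\Z_\omega=\Z[1/p:p\in\omega]$. The second are the conjugations of a set $V$ of letters by an element of $\Rad(V)$.

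\begin{corollary}\label{cor:omega}
Let $n\geq2$. Every automorphism of $\F_\omega(X_1,\ldots,X_n)$ is tame if and only if $2\notin\omega$.
\end{corollary}

\begin{proof}
Allow only degrees $m\in\omega$ in Definition~\ref{def:root}, and form completions accordingly. The centralizer of an indivisible element $u$ of a model is now $u^{\Z_\omega}$, so the prime $m$ in Lemma~\ref{lem:step}(a) automatically lies in $\omega$. With this observation, the proofs above apply with $\Z_\omega$ in place of $\Q$.

Suppose that $2\notin\omega$. Then no curve is $m$-divisible for an allowed degree $m$, so the circle in Lemma~\ref{lem:circle} is always a white vertex of $\Lambda$. Neither crosscap exchanges nor the Klein bottle case occur in the proof of Proposition~\ref{prop:induction}. Its remaining steps use only tame moves.

If $2\in\omega$, then the mean moves are defined, and the homomorphism $\nu$ shows that they are not all tame.
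\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau} G.~Baumslag, Some aspects of groups with unique roots, \emph{Acta Math.} 104 (1960), 217--303.

\bibitem{BF} M.~Bestvina and M.~Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992), 85--101.

\bibitem{Bow} B.~H. Bowditch, Cut points and canonical splittings of hyperbolic groups, \emph{Acta Math.} 180 (1998), 145--186.

\bibitem{CS} R.~Coulon and Z.~Sela, Equations in Burnside groups, arXiv:2112.07409.

\bibitem{FR} D.~I. Fouxe-Rabinovitch, \"Uber die Automorphismengruppen der freien Produkte I, II, \emph{Mat. Sbornik} 8 (1940), 265--276, and 9 (1941), 183--220.

\bibitem{Gil} N.~D. Gilbert, Presentations of the automorphism group of a free product, \emph{Proc. London Math. Soc.} 54 (1987), 115--140.

\bibitem{GL} V.~Guirardel and G.~Levitt, JSJ decompositions of groups, \emph{Ast\'erisque} 395 (2017).

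\bibitem{HLR} C.~J. Hillar, L.~Levine and D.~Rhea, Equations solvable by radicals in a uniquely divisible group, \emph{Bull. London Math. Soc.} 45 (2013), 61--79.

\bibitem{JZ} A.~Jaikin-Zapirain, Free $\Q$-groups are residually torsion-free nilpotent, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 57 (2024); arXiv:2212.00402.

\bibitem{KM1} O.~Kharlampovich and A.~Myasnikov, Hyperbolic groups and free constructions, \emph{Trans. Amer. Math. Soc.} 350 (1998), 571--613.

\bibitem{KM2} O.~Kharlampovich and A.~Myasnikov, Equations in a free $\Q$-group, \emph{Trans. Amer. Math. Soc.} 350 (1998), 947--974.

\bibitem{LS} H.-Y. Lin and E.~Shinder, Motivic invariants of birational maps, \emph{Ann. of Math.} 199 (2024), 445--478.

\bibitem{Lou} L.~Louder, Krull dimension for limit groups IV: Adjoining roots, arXiv:0812.1816.

\bibitem{Lub} A.~Lubotzky, Free quotients and the first Betti number of some hyperbolic manifolds, \emph{Transform. Groups} 1 (1996), 71--82.

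\bibitem{MR} A.~G. Myasnikov and V.~N. Remeslennikov, Exponential groups 2: Extensions of centralizers and tensor completion of CSA-groups, \emph{Internat. J. Algebra Comput.} 6 (1996), 687--711.

\bibitem{Nie} J.~Nielsen, Die Isomorphismengruppe der freien Gruppen, \emph{Math. Ann.} 91 (1924), 169--209.

\bibitem{Pol} S.~V. Polin, Free decompositions in varieties of $\Lambda$-groups, \emph{Math. USSR-Sb.} 16 (1972), 389--407.

\bibitem{Sel} Z.~Sela, Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II, \emph{Geom. Funct. Anal.} 7 (1997), 561--593.

\bibitem{Wil} H.~Wilton, One-ended subgroups of graphs of free groups with cyclic edge groups, \emph{Geom. Topol.} 16 (2012), 665--683.

\end{thebibliography}

\end{document}
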